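# Strong Decays of Charmonia for Arbitrary Wave Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Open-charm widths in the $^3P_0$ model change strongly when oscillator (SHO) wave functions are replaced by realistic ones. We find the exact set of widths into two S-wave mesons that can be reached by any radial wave function of the charmonium. It is an ellipsoid in the square roots of the widths, which we give in closed form for SHO final states. The ellipsoid is thin, so widths at different decay momenta obey linear relations with a small, proved error. We also prove such relations for realistic final states, assuming only bounds on two radii. If $\eta_c(3S)$ and $\psi(4040)$ share a radial function, the measured $\psi(4040)$ decays give $\Gamma[\eta_c(3S)]=34\pm9\,(\text{exp})\pm3\,(\text{wave function})$ MeV at the $X(3940)$ mass, in agreement with Belle. For $\psi_3(3842)$ and the SHO $D$ meson of Ahmad et al., no charmonium wave function gives more than 1.3 MeV at their pair-creation strength. The measured width is $2.8\pm0.6$ MeV, and their realistic value is 13 MeV.

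## I. INTRODUCTION

Above the $D\bar D$ threshold, a state is identified as charmonium largely through its open-charm widths. These are usually calculated in the $^3P_0$ model [1,2], where they are overlap integrals of wave functions with nodes. A disagreement with experiment may then come from the assignment, from the decay model, or merely from the wave function.

Barnes, Godfrey and Swanson [3] used SHO functions throughout, and Gui et al. [4] used a numerical initial state. Ahmad, Asghar, Akram and Masud [5] used relativistic numerical functions for all three mesons. They found large departures from the SHO widths, although the overlaps in their Table VII are 87–99%. Recent studies trace this sensitivity to the nodes and compare further wave functions [6,7]. Spin symmetry gives relations that are free of wave functions, but only between decays with equal momenta [8,9].

In this work we treat all initial wave functions at once. We obtain optimal bounds on the widths, the exact error of the SHO approximation at a given overlap, and relations between decays with unequal momenta. The Gram-matrix method is adapted from dispersive bounds on form factors [10].

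Section II describes the wave functions. Section III derives the bounds and relations, Sec. IV applies them to the 3S and 1D states, and Sec. V concludes. All numbers are direct evaluations of the formulas given below.

## II. MESON WAVE FUNCTIONS

### A. Charmonium

The initial orbital wave function is $R(r)Y_{LM}(\hat r)$. We define $\langle f,g\rangle=\int_0^\infty r^2fg\,dr$ and require only that $R$ be real with $\|R\|=1$. This includes the solutions of relativistic and screened potential models. For any scale $\omega$ we may write $R=\sum_nc_nR_n$ with $\sum_n c_n^2=1$, where

$$R_n=N_nr^L\mathcal L_n^{L+1/2}(\omega^2r^2)e^{-\omega^2r^2/2},\qquad N_n^2=\frac{2\,n!\,\omega^{2L+3}}{(n+L+\frac12)!},\tag{1}$$

and $\mathcal L_n^\alpha$ is a Laguerre polynomial.

### B. Open-charm mesons

The final mesons $B,C$ have real, normalized S-wave functions $\phi_B(q),\phi_C(q)$ and rms quark separations $r_B,r_C$. They enter the decay through

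$$G(r)=\int d^3q\,\phi_B(q)\phi_C(q)\,e^{-i\mathbf q\cdot\mathbf r}.\tag{2}$$

For SHO functions $\phi\propto e^{-q^2/2\beta^2}$,

$$G=G(0)e^{-ar^2},\qquad a=\frac{\beta_B^2\beta_C^2}{2(\beta_B^2+\beta_C^2)},\qquad G(0)=\left(\frac{2\beta_B\beta_C}{\beta_B^2+\beta_C^2}\right)^{3/2}.\tag{3}$$

**Lemma.** For arbitrary $\phi_B,\phi_C$, with $r_D=\sqrt{r_Br_C}$,

$$\|G\|^2\le\frac{8\,r_D^3}{3\sqrt3},\qquad\|G'\|^2\le\frac{\pi r_D}{2\sqrt3}.\tag{4}$$

*Proof.* Parseval's identity gives $\|G\|^2=2\pi^2\int d^3q\,\phi_B^2\phi_C^2$ and $\|G'\|^2=2\pi^2\int d^3q\,q^2\phi_B^2\phi_C^2$. By the Cauchy–Schwarz inequality it suffices to take $\phi_B=\phi_C=\phi$, with $\int|\nabla\phi|^2=r_D^2$.

The sharp Sobolev inequality [11] states that $(\int\phi^6)^{1/2}\le\frac{4}{3\sqrt3\pi^2}(\int|\nabla\phi|^2)^{3/2}$. Since $\int\phi^4\le(\int\phi^2)^{1/2}(\int\phi^6)^{1/2}$, the first bound follows.

For the second, put $v=\sqrt{4\pi}\,q\phi$ for $q>0$ and $v=0$ for $q<0$. Then $\int v^2=1$, $\int v'^2=r_D^2$ and $\|G'\|^2=\frac\pi2\int v^4$. Apply Sz.-Nagy's inequality [12], $\int v^4\le3^{-1/2}(\int v^2)^{3/2}(\int v'^2)^{1/2}$. ∎

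## III. THE DECAY MODEL

### A. Decay amplitudes

We use the normalization of the pair-creation strength $\gamma$ in Refs. [2,3,5]. Let $\mathbf P$ be the decay momentum, and define $u=m_c/(m_c+m_q)$, $\kappa=uP$ and $\Phi=PE_BE_C/M_A$. For each light flavor,

$$\frac{d\Gamma}{d\Omega}=2\pi\Phi\left|2\gamma\,\mathrm{Tr}\big(S_B^\dagger S_AS_C^\dagger\,\boldsymbol\sigma\cdot\mathbf V\big)\right|^2,$$

$$\mathbf V=\int d^3p\,\phi_A(\mathbf p)\,(\phi_B\phi_C)(\mathbf p-u\mathbf P)\,(\mathbf p-\mathbf P).\tag{5}$$

The spin matrices are $S=1/\sqrt2$ for a singlet and $S=\boldsymbol\sigma\cdot\boldsymbol\epsilon/\sqrt2$ for a triplet. In position space,

$$\mathbf V=(2\pi)^{-3/2}\int d^3r\,e^{-iu\mathbf P\cdot\mathbf r}RY_{LM}\left[iG'\hat r-(1-u)\mathbf PG\right].$$

Split $\hat rY_{LM}=\mathbf Y^++\mathbf Y^-$ into its parts of orbital momentum $L\pm1$, and expand the plane wave. This gives $\mathbf V=\sqrt{2/\pi}\,(-i)^L[I_-\mathbf Y^-(\hat P)-I_+\mathbf Y^+(\hat P)]$, with

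$$I_\pm(P)=\big\langle R,\;-G'j_{L\pm1}(\kappa r)\pm(1-u)PG\,j_L(\kappa r)\big\rangle.\tag{6}$$

This form is known; see Ref. [13]. Summing over $u$ and $d$ quarks, the width in the wave $L\pm1$ is

$$\Gamma=16\gamma^2s\,\Phi\,I_\pm^2,\tag{7}$$

where $s$ depends only on the spins.

For $L=0$ we have $\mathbf V\parallel\hat P$. The spin sums for $^3S_1\to D\bar D$, $D\bar D^*+\text{c.c.}$ and $D^*\bar D^*$ give $s=\frac13,\frac43,\frac73$. For $^1S_0\to D\bar D^*+\text{c.c.}$ they give $s=2$.

For $^3L_J\to D\bar D$, $s$ is the squared norm of the radial component of a vector spherical harmonic. It equals $J/(2J+1)$ for $J=L+1$ and $(J+1)/(2J+1)$ for $J=L-1$. The other coefficients are in Ref. [8].

### B. The set of attainable widths

Consider several decays of states that share one radial function. They may have different masses and final mesons. Let $\mathcal A_i=\pm\sqrt{\Gamma_i}$ carry the sign of $I_\pm$. Equations (6) and (7) read

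$$\mathcal A_i=\gamma\langle K_i,R\rangle,\tag{8}$$

where the kernels $K_i$ are independent of $R$, and are square integrable by the Lemma.

**Theorem 1.**

(a) Let $K_1,\dots,K_m$ be linearly independent, and let $\mathcal G_{ij}=\langle K_i,K_j\rangle$. The values $\mathcal A_1,\dots,\mathcal A_m$ arise from some normalized $R$ if and only if

$$\mathcal A^T\mathcal G^{-1}\mathcal A\le\gamma^2.\tag{9}$$

(b) For a further decay, labeled 0, and any real numbers $b_i$,

$$\mathcal A_0=\sum_ib_i\mathcal A_i+\Delta,\qquad\max_R|\Delta|=\gamma\Big\|K_0-\sum_ib_iK_i\Big\|.\tag{10}$$

In particular, $\max_R\Gamma_0=\gamma^2\|K_0\|^2$.

(c) Let a normalized function $R_{\rm SHO}$ make an angle $\theta$ with $K_0$. As $R$ ranges over the functions with $\langle R,R_{\rm SHO}\rangle\ge\cos\delta$, $\mathcal A_0$ takes exactly the values $\gamma\|K_0\|\cos\theta'$ with $|\theta'-\theta|\le\delta$ and $0\le\theta'\le\pi$.

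*Proof.* (a) The projection of $R$ on the span of the $K_i$ is $\gamma^{-1}\sum_i(\mathcal G^{-1}\mathcal A)_iK_i$. Its squared norm is $\mathcal A^T\mathcal G^{-1}\mathcal A/\gamma^2$, which cannot exceed 1. Conversely, if Eq. (9) holds, add to this function one orthogonal to all $K_i$ to bring the norm to 1.

(b) This is the Cauchy–Schwarz inequality, with equality for $R\propto K_0-\sum b_iK_i$.

(c) Angles obey the triangle inequality. Rotating $R_{\rm SHO}$ in a plane containing $K_0$ attains every allowed $\theta'$. ∎

The next two subsections show that the error in Eq. (10) can be made very small.

### C. SHO final states

For $G$ as in Eq. (3), define

$$\Lambda=a+\frac{\omega^2}{2},\qquad\tau=\frac{\omega^2-2a}{\omega^2+2a},\qquad x=\frac{\kappa^2}{4\Lambda},\qquad\xi=(1+\tau)x.$$

Let $p_n(\xi)=(-\tau)^n\mathcal L_n^{L+1/2}(\xi/\tau)$, which equals $\xi^n/n!$ at $\tau=0$.

**Theorem 2.**

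(a) For every $R$,

$$I_\pm=\frac{\sqrt\pi\,G(0)\kappa^Le^{-x}}{2^{L+2}\Lambda^{L+3/2}}\sum_nc_nN_n\left[\frac{4a}{\kappa}Q_n^\pm\pm(1-u)P\,p_n\right],\tag{11}$$

where $Q_n^+=xp_n-\xi p_n'$ and $Q_n^-=(L+\frac12-x)p_n+\xi p_n'$.

(b) Let all final mesons have the same $\beta$. Choose $\omega=\beta/\sqrt2$, so that $x=u^2P^2/2\beta^2$. Put $\lambda=(2-u)/u$ and $d_n=\sqrt{n!\,(n+L+\frac12)!}$. Then

$$I_\pm=\sqrt{\frac{\pi}{8\omega}}\,e^{-x}x^{(L\pm1)/2}F_\pm(x),\qquad F_\pm=\sum_nc_ng_n^\pm,$$

$$g_n^+=\frac{\lambda x^n-nx^{n-1}}{d_n},\qquad g_n^-=\frac{(n+L+\frac12)x^n-\lambda x^{n+1}}{d_n}.\tag{12}$$

(c) In case (b), let $x_0,\dots,x_m\in[0,\bar x]$ be distinct, and let $\ell_i=\prod_{j\ne0,i}(x_0-x_j)/(x_i-x_j)$. Then

$$\max_R\Big|F_+(x_0)-\sum_{i=1}^m\ell_iF_+(x_i)\Big|=E_m\prod_{i=1}^m|x_0-x_i|,$$

$$E_m^2=\sum_{n\ge m}\frac{(\lambda h_{n-m}-nh_{n-m-1})^2}{d_n^2},\qquad E_m\le\frac{(1+\lambda)e^{\bar x}}{d_m}.\tag{13}$$

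Here $h_k$ is the sum of all monomials of degree $k$ in $x_0,\dots,x_m$, and $h_{-1}=0$.

*Proof.* (a) Let $W_n=\langle R_n,Gj_L(\kappa r)\rangle$. We use

$$\sum_nt^n\mathcal L_n^\alpha(y)=\frac{e^{-yt/(1-t)}}{(1-t)^{\alpha+1}},\qquad\int_0^\infty r^{L+2}e^{-\eta r^2}j_L(\kappa r)\,dr=\frac{\sqrt\pi\,\kappa^Le^{-\kappa^2/4\eta}}{2^{L+2}\eta^{L+3/2}}.$$

The exponent that occurs is $\eta=\Lambda(1+\tau t)/(1-t)$. Hence

$$\sum_n\frac{t^nW_n}{N_n}=\frac{\sqrt\pi\,G(0)\kappa^Le^{-x}}{2^{L+2}\Lambda^{L+3/2}}\,(1+\tau t)^{-L-3/2}e^{\xi t/(1+\tau t)}.$$

The last two factors equal $\sum_nt^np_n$. Now use $-G'=2arG$ together with

$$rj_{L+1}(\kappa r)=\Big(\frac L\kappa-\partial_\kappa\Big)j_L(\kappa r),\qquad rj_{L-1}(\kappa r)=\Big(\frac{L+1}\kappa+\partial_\kappa\Big)j_L(\kappa r).$$

Inserting these in Eq. (6) gives Eq. (11).

(b) Set $\tau=0$, $\Lambda=\omega^2$ and $G(0)=1$ in (a).

(c) The interpolation error is $\prod_i(x_0-x_i)$ times the divided difference $F_+[x_0,\dots,x_m]$. The divided difference of $x^n$ is $h_{n-m}$. Maximizing over $\sum c_n^2=1$ gives $E_m$.

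For the bound, use $h_k\le\binom{m+k}{k}\bar x^k$ and $d_{m+k}/d_m\ge(m+k)!/m!$. The term $n=m+k$ of the sum is then at most the square of

$$\frac1{d_m}\left[\frac{\lambda\bar x^k}{k!}+\frac{\bar x^{k-1}}{(k-1)!}\right],$$

with the second part absent at $k=0$. Adding these quantities over $k$ proves the bound. ∎

Equation (12) is a transform of Bargmann type [14]. Since $d_m\ge m!$, the error falls factorially with the number of measured channels. The bound does not depend on the potential or on the number of nodes.

### D. Realistic final states

**Theorem 3.** Let $R$, $\phi_B$ and $\phi_C$ be arbitrary, with the same $G$ in all channels. Put $z=P^2$, $f(z)=I_+/P^{L+1}$, $k=L+1+2m$ and $r_A=\langle r^{2k}\rangle^{1/2k}$, the last average being taken in the charmonium. With $\ell_i$ as above, formed from the $z_i$,

$$\Big|f(z_0)-\sum_{i=1}^m\ell_if(z_i)\Big|\le\frac{\prod_i|z_0-z_i|}{2^mm!}\left[\frac{(ur_A)^k\|G'\|}{(2L+2m+3)!!}+\frac{(1-u)(ur_A)^{k-1}\|G\|}{(2L+2m+1)!!}\right].\tag{14}$$

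The norms are bounded by Eq. (4). For $m=0$, Eq. (14) bounds $|f|$ itself.

*Proof.* Let $\mathcal J_l(y)=j_l(y)/y^l$. Then $|\mathcal J_l|\le1/(2l+1)!!$ and $\partial_z\mathcal J_l(ur\sqrt z)=-\frac12u^2r^2\mathcal J_{l+1}$. By Eq. (6),

$$f=\big\langle R,\,-G'(ur)^{L+1}\mathcal J_{L+1}+(1-u)G\,(ur)^L\mathcal J_L\big\rangle.$$

Differentiate $m$ times and apply the Cauchy–Schwarz inequality, using $\|r^kR\|=r_A^k$ and $\|r^{k-1}R\|\le r_A^{k-1}$. This bounds $|f^{(m)}|$ by $2^{-m}$ times the bracket in Eq. (14). Lagrange's remainder formula completes the proof. ∎

### E. Model parameters

We take the inputs of Ref. [5]:

- $m_D=1.8673$ GeV and $m_{D^*}=2.0085$ GeV;
- $\beta_D=0.564$ GeV and $\beta_{D^*}=0.437$ GeV;
- $\gamma=0.323$ (realistic fit) or $\gamma=0.337$ (SHO fit).

Their $m_c=1.4905$ GeV and effective light mass $0.427$ GeV give $u=0.78$. Table I lists the kinematics.

**TABLE I.** Decays considered. Charge conjugates are included, and parentheses give the initial mass in GeV.

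| $i$ | Decay | $P$ (GeV) | $\Phi$ (GeV²) | $s$ |
|---|---|---|---|---|
| 0 | $\eta_c(3S)$ (3.942) $\to D\bar D^*$ | 0.3596 | 0.3539 | 2 |
| 1 | $\psi(3S)$ (4.039) $\to D^*\bar D^*$ | 0.2105 | 0.2125 | 7/3 |
| 2 | $\psi(3S)\to D\bar D^*$ | 0.5680 | 0.5729 | 4/3 |
| 3 | $\psi(3S)\to D\bar D$ | 0.7692 | 0.7767 | 1/3 |
| + | $\psi_3(1D)$ (3.8427) $\to D\bar D$ | 0.4527 | 0.4349 | 3/7 |
| − | $\psi(1D)$ (3.7737) $\to D\bar D$ | 0.2712 | 0.2558 | 2/3 |

As a check, we insert the SHO initial states of Ref. [5], listed in Tables II and IV, with $\gamma=0.337$. Channels $1,2,3,+,-$ give $42.7,\ 21.9,\ 0.92,\ 1.02,\ 29.2$ MeV. The SHO entries of Ref. [5] are $42,\ 23,\ 0.88,\ 0.98,\ 28$ MeV, so all five agree within about 5%.

## IV. RESULTS AND DISCUSSIONS

### A. 3S states

We take $\psi(4040)$ to be pure $3^3S_1$ and give $\eta_c(3S)$ the same radial function, as heavy-quark spin symmetry implies at leading order. Table II lists the kernels from Eq. (11).

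**TABLE II.** Components $\langle K_i,R_n\rangle$ in MeV$^{1/2}$, for $\omega^2=0.1193$ GeV². The last row gives $c_n$ for the 3S oscillator with $\beta=0.484$ GeV.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $K_0$ | 61.85 | −23.96 | −4.15 | −0.33 | −0.02 | 0.00 | 0.00 | 0.00 |
| $K_1$ | 38.32 | −24.29 | 4.13 | −0.52 | 0.05 | 0.00 | 0.00 | 0.00 |
| $K_2$ | 79.32 | −14.78 | −10.33 | −2.28 | −0.31 | −0.03 | 0.00 | 0.00 |
| $K_3$ | 44.93 | 7.13 | −4.38 | −4.17 | −2.19 | −0.91 | −0.33 | −0.11 |
| SHO | 0.133 | −0.545 | 0.320 | 0.553 | 0.431 | 0.259 | 0.136 | 0.065 |

#### 1. Error of the SHO approximation

Table II gives $\|K_0\|=66.5$ MeV$^{1/2}$. At $\gamma=0.337$ the oscillator gives $\Gamma_0=44$ MeV, corresponding to $\theta=72.7^\circ$. Reference [5] reports a 93% overlap for the 3S level, or $\delta=21.6^\circ$. By Theorem 1(c), this overlap allows every width from 0 to about 200 MeV. Overlaps of this quality therefore do not control the widths.

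#### 2. The $\eta_c(3S)$ width from $\psi(4040)$

Choose $b_i$ to cancel the first three components of $K_0$. The vector $K_0-0.474K_1-0.708K_2+0.278K_3$ has components

$$(0.02,\ 0.00,\ 0.00,\ 0.37,\ -0.43,\ -0.23,\ -0.09,\ -0.03,\ \dots).$$

The terms with $n\ge8$ are dominated by $K_3$. The Laguerre recurrence bounds them by a geometric sequence of ratio 0.4, whose norm is below 0.02. Theorem 1(b) now gives, for every radial function,

$$\boxed{\mathcal A_0=0.474\,\mathcal A_1+0.708\,\mathcal A_2-0.278\,\mathcal A_3+\Delta,\qquad|\Delta|<0.65\,\gamma\ \text{MeV}^{1/2}.}\tag{15}$$

The error is 1% of the largest possible amplitude.

BaBar [15] measured $\Gamma_3/\Gamma_2=0.24\pm0.13$ and $\Gamma_1/\Gamma_2=0.18\pm0.14$. We use the total width $80\pm10$ MeV quoted in Ref. [5] and neglect the small $D_s\bar D_s$ mode. Then

$$(|\mathcal A_1|,|\mathcal A_2|,|\mathcal A_3|)=(3.18,\ 7.51,\ 3.68)\ \text{MeV}^{1/2}.$$

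Theorem 1(a) fixes the relative signs. Orthogonalizing the rows of Table II turns Eq. (9) into $y_1^2+y_2^2+y_3^2\le\gamma^2$, with

$$y_1=\frac{\mathcal A_1}{45.56},\qquad y_2=\frac{\mathcal A_2-73.68y_1}{34.54},\qquad y_3=\frac{\mathcal A_3-33.63y_1-29.99y_2}{9.03}.$$

The sign patterns $(+++)$, $(+--)$, $(++-)$ and $(+-+)$ require $\gamma\ge0.13$, $0.66$, $0.90$ and $1.4$, respectively. Only equal signs are possible at the fitted $\gamma$. Equation (15) then gives $\mathcal A_0=5.80\pm0.22$ MeV$^{1/2}$, or

$$\Gamma[\eta_c(3S)]=34\pm9\,(\text{exp})\pm3\,(\text{wave function})\ \text{MeV}.\tag{16}$$

The first error comes from varying the three measured inputs separately, at fixed signs and masses. The second is a strict bound. Belle [16] finds $37^{+26}_{-15}\pm8$ MeV for $X(3940)$.

One can also dispense with the BaBar ratios. Applying the Cauchy–Schwarz inequality to Eq. (15) gives

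$$\sqrt{\Gamma[\eta_c(3S)]}\le0.897\sqrt{\Gamma[\psi(4040)]}+0.65\,\gamma\ \text{MeV}^{1/2}.\tag{17}$$

This is 68 MeV for a $\psi(4040)$ width of 80 MeV.

#### 3. Dependence on the final mesons

For a common $\beta=0.5$ GeV, Theorem 2(c) gives

$$b_i=\ell_i\,e^{x_i-x_0}\,\frac{P_0}{P_i}\sqrt{\frac{s_0\Phi_0}{s_i\Phi_i}},\qquad\ell_i=(0.587,\ 0.525,\ -0.112).$$

Here $(x_0,\dots,x_3)=(0.157,\ 0.054,\ 0.393,\ 0.720)$. Thus $\prod_i|x_0-x_i|=0.0137$ and $E_3=0.197$.

For an arbitrary wave function common to $D$ and $D^*$, Theorem 3 gives the same $b_i$ without the exponential. We take $r_D\le0.5$ fm and $\langle r^{14}\rangle^{1/14}\le1.4$ fm. For comparison, the oscillators with $\beta_D=0.564$ GeV and $\beta=0.484$ GeV have 0.43 fm and 1.26 fm. The right side of Eq. (14) is then $0.088$ GeV$^{-3/2}$.

**TABLE III.** Three versions of the relation. The last column uses the central data, equal signs and $\gamma\le0.34$. The range in parentheses covers all wave functions in the stated class.

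| Final mesons | $b_1$ | $b_2$ | $b_3$ | Bound on $\lvert\Delta\rvert/\gamma$ (MeV$^{1/2}$) | $\Gamma_0$ (MeV) |
|---|---|---|---|---|---|
| SHO of Ref. [5] | 0.474 | 0.708 | −0.278 | 0.65 | 34 (31–37) |
| SHO, $\beta=0.5$ GeV | 1.080 | 0.405 | −0.151 | 0.11 | 35 (34–36) |
| Arbitrary, radii as above | 1.198 | 0.320 | −0.086 | 3.4 | 35 (22–50) |

The coefficients depend on the final mesons, but the predicted width hardly does. In the last row the equal signs are an input.

These errors cover the choice of wave function only. They do not cover S–D mixing, a difference between the singlet and triplet radial functions, or coupled-channel effects. Such effects may matter, because $\psi(4040)$ lies near the $D^*\bar D^*$ threshold and the implied hyperfine splitting of 97 MeV is large.

### B. 1D states

**TABLE IV.** Components $\langle K_\pm,R_n\rangle$ in MeV$^{1/2}$ from Eq. (12), with $\beta=0.564$ GeV. The last two rows give $c_n$ for the 1D oscillators of Ref. [5].

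| $n$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $K_+$ | 3.316 | −0.786 | −0.125 | −0.010 |
| $K_-$ | 16.80 | 0.896 | 0.027 | 0.001 |
| SHO, $\beta=0.459$ GeV | 0.966 | 0.252 | 0.053 | 0.010 |
| SHO, $\beta=0.485$ GeV | 0.936 | 0.338 | 0.098 | 0.026 |

#### 1. $\psi_3(3842)$

Theorem 1(b) gives the optimal bound

$$\boxed{\Gamma[\psi_3\to D\bar D]\le11.63\,\gamma^2\ \text{MeV}.}\tag{18}$$

This is 1.21 MeV at $\gamma=0.323$ and 1.32 MeV at $\gamma=0.337$. The oscillator already reaches 77% of it. If the bare light mass of Ref. [5] is used instead, then $u=0.98$ and the coefficient becomes 17.2, so the width stays below 2 MeV.

LHCb [17] measured $2.79\pm0.62$ MeV. If $D\bar D$ saturates this width, Eq. (18) requires $\gamma\ge0.49\pm0.05$, whatever the charmonium potential.

The realistic entry of Ref. [5] is 13 MeV, ten times the bound. It cannot be caused by the charmonium wave function alone. For arbitrary $D$ wave functions, Theorem 3 with $m=0$ gives $\Gamma\le107\gamma^2$ MeV, or 11.2 MeV, provided $r_D\le0.5$ fm and $\langle r^6\rangle^{1/6}\le1.0$ fm. The fitted oscillators have 0.43 fm and 0.90 fm. Either a realistic radius exceeds these limits, or the entry is in error.

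#### 2. $\psi(3770)$

Table IV gives $\|K_-\|^2=283$ MeV, and the $\beta=0.485$ GeV oscillator makes an angle of $17.7^\circ$ with $K_-$. Suppose $\psi(3770)$ is a pure D wave with at least 95% overlap with this oscillator, so that $\delta\le18.2^\circ$. Then Theorem 1(c) and Eq. (18) give, for every $\gamma$ and every $\psi_3$ wave function,

$$\frac{\Gamma_+}{\Gamma_-}\le\frac{11.63}{283\cos^235.9^\circ}<0.063.\tag{19}$$

The ratio of the measured total widths is $0.103\pm0.023$.

The conflict is sharper if both states share one radial function $R$. Suppose $\Gamma_+/\Gamma_-\ge0.08$, which is one standard deviation below the data. The $\beta=0.459$ GeV oscillator has a smaller ratio. The shortest arc from it to $\pm R$ must therefore contain a function orthogonal to one of the vectors $v=K_+\pm\sqrt{0.08}\,K_-$. Hence

$$|\langle R,R_{\rm SHO}\rangle|^2\le\max_v\left(1-\frac{\langle v,R_{\rm SHO}\rangle^2}{\|v\|^2}\right)=0.13.\tag{20}$$

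The overlap is at most 37%. With this $D$ meson, no reasonable 1D wave function reproduces both widths at any $\gamma$. The remedy must lie elsewhere, for example in S–D mixing, a larger $D$ meson, or a revised measurement.

### C. Comparison to other works

References [3–7] evaluate the widths for particular wave functions. Theorem 1 gives the exact range over all of them and cannot be improved without more information on $R$. The closest study is that of Zhang and Luo [6], who write the amplitude as an overlap with a decay kernel and compare four radial functions. All four give 0.8–1.1 MeV for $\psi_3$. Our bound shows that a shortfall of this kind cannot be removed by trying further functions.

The spin relations of Refs. [8,9] hold at equal momenta. Equations (13)–(15) relate momenta from 0.21 to 0.77 GeV, a range over which the amplitude can change sign, and they come with a proved error.

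Published $\eta_c(3S)$ widths at the $X(3940)$ mass range from 33.5 MeV [18] to about 270 MeV [19]. Reference [5] finds 151 MeV at its calculated mass of 4.061 GeV, where $D^*\bar D^*$ is open. Equation (16) ties the width to data in place of a wave function. LHCb has reported a broader $\eta_c(3945)$, with large uncertainties [20], so a precise width would test Eq. (17).

## V. CONCLUSION

We have determined how far the $^3P_0$ widths into S-wave meson pairs can depend on the charmonium wave function. We have not recalculated the spectrum or the S+P channels. The main findings are:

1. The attainable amplitudes fill the ellipsoid (9), with the closed-form kernels (11) for SHO final states. This gives optimal upper bounds and the exact error of the SHO approximation at a given overlap.

2. Amplitudes at unequal momenta obey linear relations whose error falls factorially with the number of channels. For realistic final states, two radii bound the error.

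3. Under spin symmetry, the $\psi(4040)$ data give $\Gamma[\eta_c(3S)]=34\pm9\pm3$ MeV at 3.942 GeV. The Belle width of $X(3940)$ therefore agrees with the $\eta_c(3S)$ assignment, whatever the radial function.

4. With the SHO $D$ meson and fitted $\gamma$ of Ref. [5], no charmonium wave function gives a $\psi_3(3842)$ width above about 1.3 MeV. For pure D waves with a common radial function, the two measured 1D widths require an overlap below 37% with the oscillator.
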